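\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\PPPM}[1]{#1\textsc{-Pattern PPM}}

\title{A Short Proof of the Dichotomy for\\ Permutation Pattern Matching on Grid Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

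\begin{document}
\maketitle

\begin{abstract}
Jelínek, Opler and Pekárek determined the complexity of \textsc{Permutation Pattern Matching} for patterns from a grid class whose cells have bounded grid-width. If the cell graph has neither a cycle nor a bumper-ended path, then the class has bounded grid-width and the problem is polynomial. Otherwise the grid-width is unbounded and the problem is NP-complete.

We give a short proof of this theorem. For hardness, we observe that matching a pattern along a path of cells expresses the \textsc{Longest Common Subsequence} problem, with one word in each row or column. This replaces both the 3-SAT construction of Jelínek and Kynčl and its adaptation to grid classes. For tractability, we delete the cells one at a time and show that each deletion changes the width by at most a constant factor.
\end{abstract}

\section{Introduction}

A permutation $\tau$ \emph{contains} a permutation $\pi$ if some subsequence of $\tau$ is ordered in the same way as~$\pi$. Deciding this for a given \emph{pattern} $\pi$ and \emph{text} $\tau$ is the problem \textsc{Permutation Pattern Matching (PPM)}, which Bose, Buss and Lubiw~\cite{BBL} proved NP-complete. We consider its restriction to patterns that are promised to lie in a fixed permutation class~$\cC$.

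\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\PPPM{$\cC$}}\\
\emph{Input:} & Permutations $\pi$ and $\tau$, where $\pi\in\cC$.\\
\emph{Question:} & Is $\pi$ contained in $\tau$?
\end{tabular}}
\end{center}

An algorithm of Ahal and Rabinovich~\cite{AR} solves this problem in polynomial time if $\cC$ has bounded grid-width, a parameter due to Jelínek, Opler and Valtr~\cite{JOV}. In the other direction, Jelínek and Kynčl~\cite{JK} proved NP-completeness for the 321-avoiding patterns. They reduce from 3-SAT, using staircases with bypasses, fork gadgets and merge gadgets.

The permutations of a \emph{grid class} can be cut into a fixed array of cells, each belonging to a prescribed class. Jelínek, Opler and Pekárek~\cite{JOP} proved a dichotomy for \PPPM{$\cC$}, first for grid classes with monotone cells and then for those whose cells have bounded grid-width. Their hardness proof takes the instances of~\cite{JK}, confines them between two lanes, rearranges the rows and columns, and adds anchors. Their general upper bound on the width builds a rooted tree on the cells and a forest on the points, and analyses the two by a simultaneous induction.

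The same authors later gave a gadget reduction that also keeps the text in the class, but needs non-monotone cells~\cite{JOPgrid}. They also proved lower bounds on tree-width and on running time for classes containing long paths of cells~\cite{JOPlong}. These topics are treated further in Opler's thesis~\cite{OplerThesis}; our comparisons are with the articles just cited.

\subparagraph*{Our results.}
We reprove both dichotomies of~\cite{JOP} in full, including the statements about width. The monotone case is Theorem~\ref{thm:monotone} and the general case is Theorem~\ref{thm:general}. We use three outside facts: the NP-completeness of \textsc{Independent Set}, the Erdős--Szekeres theorem, and the algorithm of Ahal and Rabinovich.

Two steps account for most of the simplification. First, we reduce from \textsc{Longest Common Subsequence} (Proposition~\ref{prop:hard}). A cell of the text records the positions at which two consecutive words have equal letters. One formula describes both the text and the pattern, and there are no variable or clause gadgets. Second, one lemma on deleting a single cell (Lemma~\ref{lem:delete}) replaces both upper bound arguments of~\cite{JOP}.

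Several ingredients come from earlier work. The passage from a bumper-ended path to a cycle and then to a long path follows~\cite{JOP}, as does the idea of attaching points to nearby points by caterpillars. Nested pairs of points and long monotone anchors are used in~\cite{JK}. Ordering the matches of a position decreasingly is the device of Hunt and Szymanski~\cite{HS} for two words, and similar tie-breaking appears in reductions to PPM~\cite{JOPlong,Opler26}. Further sources are named where they are used.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. A permutation is regarded as a finite set of points in the plane in \emph{general position}, meaning that no two lie on a common horizontal or vertical line. Only its left-to-right and bottom-to-top orders matter. An \emph{embedding} is an injection preserving both orders, so $\tau$ contains $\pi$ exactly when $\pi$ embeds into~$\tau$. A \emph{class} is a set of permutations closed under taking subpermutations. The two \emph{monotone classes} $\Inc$ and $\Dec$ consist of the increasing and of the decreasing permutations. By the Erdős--Szekeres theorem~\cite{ES}, any $s^2$ points in general position include a monotone set of $s$ points. Hence every infinite class contains a monotone class.

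\subparagraph*{Griddings and grid classes.}
A \emph{gridding matrix} $\cM$ is a matrix of classes. It is \emph{monotone} if each entry is $\Inc$, $\Dec$ or empty. A permutation belongs to $\Grid(\cM)$ if horizontal and vertical lines can divide it into an array of the same shape as $\cM$ so that the points in each cell $q$, if there are any, form a member of~$\cM_q$. The vertices of the \emph{cell graph} $G_\cM$ are the cells with infinite entries. Two vertices are adjacent if they lie in one row or column with no vertex between them. A \emph{corner} of a path or cycle in $G_\cM$ is a vertex at which it has both a horizontal and a vertical edge.

\subparagraph*{Grid-width.}
A \emph{horizontal run} of a set $S\subseteq\pi$ is a maximal subset of $S$ that is consecutive in the left-to-right order of~$\pi$. \emph{Vertical runs} are defined using the bottom-to-top order. The \emph{complexity} of $S$ in $\pi$ is the number of its horizontal runs or of its vertical runs, whichever is larger.

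A \emph{grid tree} of $\pi$ is a rooted binary tree whose leaves are the points of~$\pi$. Each node \emph{displays} the set of leaves in its subtree. The \emph{grid-width} $\gw(\pi)$ is the least $g$ such that some grid tree displays only sets of complexity at most~$g$. The \emph{path-width} $\pw(\pi)\ge\gw(\pi)$ is obtained by allowing only \emph{caterpillars}, in which every inner node has a leaf child. A caterpillar amounts to a list of the points, and it displays the prefixes of the list and the singletons. The \emph{horizontal path-width} is the largest complexity of a prefix of the left-to-right list, and the \emph{vertical path-width} is defined in the same way from the bottom-to-top list. The empty permutation has width~$0$.

The \emph{incidence graph} $G_\pi$ is the union of the two paths that visit the points of $\pi$ from left to right and from bottom to top, with parallel edges retained. At most $4g$ of its edges leave a set of complexity at most~$g$.

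\begin{theorem}[Ahal and Rabinovich~\cite{AR}; see also~\cite{BKM}]\label{thm:AR}
For every fixed $t$, PPM is solvable in polynomial time for patterns whose incidence graph has tree-width at most~$t$.
\end{theorem}

\begin{corollary}[\cite{AR,JOV}]\label{cor:algo}
If $\cC$ has bounded grid-width, then \PPPM{$\cC$} is solvable in polynomial time.
\end{corollary}
\begin{proof}
Take a grid tree of $\pi$ of width~$g$. For each edge $pq$ of $G_\pi$, put $p$ and $q$ in the bag of every node on the tree path from $p$ to~$q$. This gives a tree decomposition of~$G_\pi$. An edge routed through an inner node leaves the set displayed by one of its two children, so all bags have size at most~$16g$. Now apply Theorem~\ref{thm:AR}.
\end{proof}

\section{Monotone grid classes}

\begin{theorem}[Jelínek, Opler and Pekárek~\cite{JOP}]\label{thm:monotone}
Let $\cM$ be a monotone gridding matrix.
\begin{itemize}
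\item If $G_\cM$ is a forest, then $\Grid(\cM)$ has bounded path-width and \PPPM{$\Grid(\cM)$} is solvable in polynomial time.
\item Otherwise, $\Grid(\cM)$ has unbounded grid-width and \PPPM{$\Grid(\cM)$} is NP-complete.
\end{itemize}
\end{theorem}

All our upper bounds on width come from the next lemma and its version with the two axes exchanged.

\begin{lemma}\label{lem:delete}
Let $w$ be $\gw$ or $\pw$. Let $\pi$ be the disjoint union of $P$ and $Q$, where $Q$ is consecutive in the bottom-to-top order of~$\pi$.
\begin{enumerate}
\item[(a)] If $Q$ is also consecutive from left to right, then $w(\pi)\le\max(w(P)+1,w(Q))$.
\item[(b)] If the permutation $Q$ has horizontal path-width at most $h$, then $w(\pi)\le(2h+1)(w(P)+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $P$ and $Q$ are nonempty. Let $g=w(P)$.

(a) Join optimal trees of $Q$ and $P$ under a new root. For path-width, concatenate optimal lists, with $Q$ first. A subset of $Q$ has the same complexity in $\pi$ as in~$Q$. For a displayed set $S$ of $P$, both $S$ and $S\cup Q$ have complexity at most $g+1$ in~$\pi$.

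(b) Cut the left-to-right order of $\pi$ into intervals $I_p$, for $p\in P$, such that $I_p\cap P=\{p\}$. In an optimal tree of $P$, replace each leaf $p$ by the caterpillar that lists $I_p$ from left to right. For path-width, substitute these lists into an optimal list of~$P$.

Let $S$ be a displayed set of the result, other than a singleton. It consists of the intervals $I_p$ over an empty or displayed set of $P$, together with an initial segment of at most one more interval. Thus $S$ has at most $g+1$ horizontal runs.

The set $S\cap P$ is empty or was displayed before. It has at most $g$ vertical runs in $P$, and hence at most $g+1$ in~$\pi$. The set $S\cap Q$ has at most $g+1$ horizontal runs in~$Q$. Each of them is a difference of two left-to-right prefixes of $Q$, so it has at most $2h$ vertical runs in $Q$, and equally many in~$\pi$. In total, $S$ has at most $(2h+1)(g+1)$ vertical runs.
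\end{proof}

\begin{proposition}\label{prop:forest}
If $\cM$ is monotone and $G_\cM$ is a forest, then $\Grid(\cM)$ has bounded path-width.
\end{proposition}
\begin{proof}
Use induction on the number of vertices, the case of no vertices being trivial. A vertex $q$ of degree at most one is the only nonempty cell in its row or in its column. Emptying it gives a matrix with cell graph $G_\cM-q$. Apply Lemma~\ref{lem:delete}(b) with $h=1$, taking for $Q$ the points in~$q$.
\end{proof}

For the lower bounds we describe a path of monotone cells geometrically. A \emph{track of length $m$} is a sequence of open strips $L_0,\dots,L_m$ in the plane, alternately vertical and horizontal, in which parallel strips are disjoint. Each strip carries a coordinate that measures position across it, in one of the two possible directions. The \emph{boxes} of the track are $B_i=L_{i-1}\cap L_i$ for $i\in[m]$. We write a point of $B_i$ as $(a,b)$, where its \emph{entry} $a$ is its coordinate in $L_{i-1}$ and its \emph{exit} $b$ is its coordinate in~$L_i$.

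A finite subset of the boxes in general position is \emph{rising} if, within each box, larger entries go with larger exits. A class $\cC$ \emph{contains} the track if all rising sets belong to~$\cC$.

The strip $L_i$ meets no boxes other than $B_i$ and~$B_{i+1}$. A \emph{box-preserving} map is one that keeps each point in its box. Such a map is an embedding if and only if it preserves the order of the coordinates in each strip. As only these orders matter, we may specify coordinates in any bounded range and scale that range to fit the strips.

The next lemma uses the idea, from~\cite{BKM,JOPlong}, of finding a grid in the incidence graph.

\begin{lemma}\label{lem:width}
A class containing a track of length $m\ge2$ has a member of grid-width at least $m/12$.
\end{lemma}
\begin{proof}
Let $\pi$ be the rising set of the points $p_{i,j}=(j,j-\frac12)\in B_i$ for $i,j\in[m]$. The \emph{threads} $p_{1,j},\dots,p_{m,j}$ are $m$ disjoint paths in~$G_\pi$. The points of each strip form a path that meets every thread, and these $m+1$ paths are edge-disjoint.

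Descend an optimal grid tree, always moving to the larger child, until the displayed set $S$ has at most $2m^2/3$ points. Its complement then also has at most $2m^2/3$ points. If $\gw(\pi)<m/12$, fewer than $m/3$ edges leave~$S$. Some strip path and more than $2m/3$ threads avoid these edges. Their union is connected and has more than $2m^2/3$ points, all in $S$ or all outside~$S$. This is a contradiction.
\end{proof}

A \emph{circuit} of a monotone gridding matrix is a cyclic sequence of distinct nonempty cells in which consecutive cells share alternately a row and a column. For example, the corners of a cycle in the cell graph form a circuit. We obtain long tracks by winding around a circuit, an idea that goes back to Murphy and Vatter~\cite{MV} and is also used in~\cite{JOP}.

\begin{lemma}\label{lem:track}
If a monotone gridding matrix $\cM$ has a circuit, then $\Grid(\cM)$ contains a track of every length $m$, computable in time polynomial in~$m$.
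\end{lemma}
\begin{proof}
Walk repeatedly around the circuit through cells $c_0,c_1,\dots$, and let $\ell_i$ be the row or column shared by $c_i$ and~$c_{i+1}$. The \emph{type} $t_i$ of $c_i$ is $1$ for $\Inc$ and $-1$ for~$\Dec$. Put $s_0=1$ and $s_i=t_is_{i-1}$. Draw $\cM$ with rows and columns of width $2m+2$, and measure position across each of them from its midline, upwards or to the right. Let $L_i$ be the part of $\ell_i$ at positions $s_i(i+z)$ with $0<z<1$, and take $z$ as its coordinate. Parallel strips are disjoint, so this is a track, and $B_i$ lies in~$c_i$.

Consider the points of a rising set in a cell $c$ of type~$t$. All visits $c_i=c$ have the same ordered pair $(\ell_{i-1},\ell_i)$. The positions of a point $(a,b)\in B_i$ across $\ell_{i-1}$ and $\ell_i$ are
\[
u=s_{i-1}(i-1+a)\qquad\text{and}\qquad v=s_i(i+b).
\]
The values $|u|$ and $|v|$ order the points in $c$ in the same way, since the index $i$ decides between different boxes and the set is rising within each box. Moreover, $u$ and $tv$ have the same sign. Hence $tv$ increases with $u$, so the points in $c$ are monotone of type~$t$.
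\end{proof}

We turn to hardness. The problem \textsc{Longest Common Subsequence (LCS)} asks whether given words $W_1,\dots,W_m$ have a common subsequence of a given length~$k$. We include the classical proof that it is hard.

\begin{lemma}[Maier~\cite{Maier}]\label{lem:lcs}
LCS is NP-hard.
\end{lemma}
\begin{proof}
We reduce from \textsc{Independent Set}~\cite{Karp}. Given a graph on $[n]$, take the word $12\cdots n$. For each edge $uv$ with $u<v$, take also the word
\[
(12\cdots n\text{ without }u)\,(12\cdots n\text{ without }v).
\]
An increasing sequence that omits $u$ or $v$ fits into one half of this word. One that includes both does not fit, because the only $v$ precedes the only~$u$. So the common subsequences are exactly the independent sets, listed in increasing order.
\end{proof}

A counting argument lets us restrict attention to box-preserving embeddings.

\begin{lemma}\label{lem:anchor}
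Let $P$ and $T$ be permutations drawn in the first $m$ boxes of a track of length $m+1$, with $P$ rising. In polynomial time one can construct a rising set $P^*$ and a permutation $T^*$ such that $T^*$ contains $P^*$ if and only if $P$ has a box-preserving embedding into~$T$.
\end{lemma}
\begin{proof}
Scale all coordinates of $P$ and $T$ into $(-1,1)$, and let $n=|T|$. In each of the $m+1$ boxes place two \emph{anchors} of $2n+1$ points each, one for each sign in
\[
\pm(2+\delta,\,3+\delta),\qquad \delta=\tfrac{0}{2n+1},\tfrac{1}{2n+1},\dots,\tfrac{2n}{2n+1}.
\]
Add the anchors to $P$ and to $T$ to obtain $P^*$ and~$T^*$. Then $P^*$ is rising, and each anchor is consecutive in both orders of~$T^*$. A box-preserving embedding of $P$ into $T$ extends to $P^*$ by fixing the anchors.

Conversely, let $f$ embed $P^*$ into~$T^*$. Consider an anchor $A$, and let $r$ be the number of points of other anchors to its left. The middle point of $A$ has at least $r+n$ points of $P^*$ to its left, so its image has at least $r+n$ points of $T^*$ to its left. At most $r+n$ points of $T^*$ lie to the left of $A$, so the image is not one of them. By symmetry it is not to the right of $A$ either. Thus $f$ maps the middle point of every anchor into that same anchor.

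For $0\le i\le m$, a point of $P$ in $L_i$ has its coordinate between the entries of the middle points of the two anchors of~$B_{i+1}$. Its image therefore lies in $L_i$, with coordinate in $(-3,3)$. For $p\in P\cap B_i$, apply this to both $L_{i-1}$ and~$L_i$. We find that $f(p)$ lies in $B_i$ and has its exit in $(-3,3)$, so $f(p)\in T\cap B_i$.
\end{proof}

\begin{proposition}\label{prop:hard}
Suppose that a class $\cC$ contains a track of every length $m$, computable in time polynomial in~$m$. Then \PPPM{$\cC$} is NP-complete.
\end{proposition}
\begin{proof}
An embedding is a certificate, so the problem is in NP. Take an instance $W_1,\dots,W_m,k$ of LCS. Let $N$ be the greatest length of a word; we may assume $1\le k\le N$. Let $W_0$ be a word of $k$ wildcards. For $i\in[m]$, call $(a,b)$ an \emph{$i$-match} if the $a$-th letter of $W_{i-1}$ agrees with the $b$-th letter of~$W_i$, where a wildcard agrees with every letter.

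Put $\eps=1/(20N)$. For $a,b\in[N]$, define the two-point set
\[
D(a,b)=\bigl\{(a-3\eps b,\;b-\eps a)\pm(\eps,\tfrac13)\bigr\}.
\]
Take a track of length $m+1$ in~$\cC$. In each box $B_i$ with $i\in[m]$,
\begin{itemize}
\item the pattern $P$ consists of the pairs $P_{i,j}=D(j,j)$ for $j\in[k]$;
\item the text $T$ consists of the pairs $D(a,b)$ for all $i$-matches $(a,b)$.
\end{itemize}
The entries $a-\eps(3b\pm1)$ of $D(a,b)$ are within $\frac15$ of $a$, and its exits are within $\frac1{20}$ of $b\pm\frac13$. It follows that $P$ and $T$ are each in general position, that $P$ is rising, and that the following hold.
\begin{enumerate}
\item[(1)] An entry of $D(a',b')$ lies between the two exits of $D(a,b)$ if and only if $a'=b$.
\item[(2)] If $b<b'$, then each point of $D(a,b')$ has a smaller entry and a larger exit than each point of $D(a,b)$. So for each $a$, a rising set in a box meets at most one of the pairs $D(a,\cdot)$.
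\end{enumerate}
By Lemmas~\ref{lem:lcs} and~\ref{lem:anchor}, it suffices to show that $P$ has a box-preserving embedding into $T$ exactly when $W_1,\dots,W_m$ have a common subsequence of length~$k$.

Suppose that such a subsequence occupies the positions $a_{i,1}<\dots<a_{i,k}$ of $W_i$, and put $a_{0,j}=j$. Map $P_{i,j}$, in order, onto the pair $D(a_{i-1,j},a_{i,j})$ in~$B_i$. In the strip $L_i$, both $P$ and its image are ordered first by~$j$. For a fixed $j$ and $0<i<m$, both have the two entries from $B_{i+1}$ between the two exits from $B_i$, by~(1). Hence the map is an embedding.

Conversely, let $f$ be a box-preserving embedding. Its image is rising. In $B_1$ the image has $2k$ points, and by~(2) it meets at most one pair $D(j,\cdot)$ for each $j\in[k]$. Therefore $f(P_{1,j})=D(a_{0,j},a_{1,j})$ for some $a_{1,j}$, where again $a_{0,j}=j$.

Suppose inductively that $f(P_{i,j})=D(a_{i-1,j},a_{i,j})$, with $i<m$. The entries of $P_{i+1,j}$ lie between the exits of~$P_{i,j}$. By~(1), both points of $f(P_{i+1,j})$ belong to pairs $D(a_{i,j},\cdot)$, and by~(2) they belong to the same pair. Thus $f(P_{i+1,j})=D(a_{i,j},a_{i+1,j})$ for some~$a_{i+1,j}$.

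Both exits of $P_{i,j}$ precede both exits of $P_{i,j+1}$, which gives $a_{i,j}<a_{i,j+1}$. Each $(a_{i-1,j},a_{i,j})$ is an $i$-match, so the positions $a_{i,1}<\dots<a_{i,k}$ spell the same word in $W_i$ for every $i\in[m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
If $G_\cM$ is a forest, apply Proposition~\ref{prop:forest} and Corollary~\ref{cor:algo}. Otherwise $\cM$ has a circuit, and Lemma~\ref{lem:track} supplies the tracks for Lemma~\ref{lem:width} and Proposition~\ref{prop:hard}.
\end{proof}

\section{General grid classes}

Following~\cite{JOP}, we call a pair $(p,q)$ of vertices of $G_\cM$ a \emph{bumper} in two cases: when they lie in one column and $\cM_q$ has unbounded horizontal path-width, and when they lie in one row and $\cM_q$ has unbounded vertical path-width. A path $p_1,\dots,p_k$ with $k\ge2$ is \emph{bumper-ended} if $(p_2,p_1)$ and $(p_{k-1},p_k)$ are bumpers.

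\begin{theorem}[Jelínek, Opler and Pekárek~\cite{JOP}]\label{thm:general}
Let $\cM$ be a gridding matrix whose entries have bounded grid-width.
\begin{itemize}
\item If $G_\cM$ is a forest with no bumper-ended path, then $\Grid(\cM)$ has bounded grid-width and \PPPM{$\Grid(\cM)$} is solvable in polynomial time.
\item Otherwise, $\Grid(\cM)$ has unbounded grid-width and \PPPM{$\Grid(\cM)$} is NP-complete.
\end{itemize}
\end{theorem}

The next two lemmas reduce the second case to a monotone matrix. Their proofs are essentially those of~\cite{JOP}, and the first goes back to Albert, Linton and Ruškuc~\cite{ALR}.

\begin{lemma}\label{lem:juxta}
A class of unbounded horizontal path-width contains $\Grid(\cD_1\;\cD_2)$ for some monotone classes $\cD_1$ and~$\cD_2$.
\end{lemma}
\begin{proof}
For any $s$, some member of the class has a left-to-right prefix with more than $s^4$ vertical runs. Choose a point $a_j$ in each of the lowest $s^4$ runs, and a point $b_j$ in the gap just above it. The bottom-to-top order is $a_1,b_1,a_2,b_2,\dots$, and all the $a_j$ lie to the left of all the~$b_j$. By two applications of the Erdős--Szekeres theorem, we can keep $s$ indices, renumbered $1,\dots,s$, on which both sequences are monotone. Some pair $(\cD_1,\cD_2)$ of monotone classes occurs for infinitely many~$s$. For such $s$, any member of $\Grid(\cD_1\;\cD_2)$ with at most $s$ points embeds into the chosen points: send its $j$-th lowest point to $a_j$ or $b_j$, according to its cell.
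\end{proof}

\begin{lemma}\label{lem:circuit}
If $G_\cM$ has a cycle or a bumper-ended path, then $\Grid(\cM)$ contains $\Grid(\cN)$ for some monotone gridding matrix $\cN$ with a circuit.
\end{lemma}
\begin{proof}
Given a cycle, replace the entries at its corners by monotone subclasses and empty all other cells.

Given a bumper-ended path, let $c_1,\dots,c_r$ be its ends and corners, in order. Halve every row and column of $\cM$, so that each cell splits into four subcells. We fill two subcells of each $c_i$ and leave all other subcells empty. If the class at a corner contains $\Inc$, put $\Inc$ in its bottom-left and top-right subcells. Otherwise put $\Dec$ in the other two. If an end shares a column with its neighbour on the path, put the classes $\cD_1$ and $\cD_2$ from Lemma~\ref{lem:juxta} in its two bottom subcells. If it shares a row, do the same with the axes exchanged. The resulting matrix $\cN$ satisfies $\Grid(\cN)\subseteq\Grid(\cM)$.

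Each half of the row or column shared by $c_i$ and $c_{i+1}$ holds exactly one filled subcell of each. Call these two subcells \emph{partners}. Call the two filled subcells of an end partners as well. Every filled subcell now has exactly one partner in its row and one in its column, so following partners traces a circuit.
\end{proof}

For the first case, we repeat the proof of Proposition~\ref{prop:forest} with a suitable choice of the deleted cell.

\begin{proposition}\label{prop:general}
If the entries of $\cM$ have bounded grid-width and $G_\cM$ is a forest with no bumper-ended path, then $\Grid(\cM)$ has bounded grid-width.
\end{proposition}
\begin{proof}
Cells with finite entries hold a bounded number of points. By Lemma~\ref{lem:delete}(a) with $|Q|=1$, each such point adds at most one to the grid-width. So we may assume that every nonempty entry is infinite.

Use induction on the number of vertices of $G_\cM$, the case of no vertices being trivial. Emptying a vertex $q$ of degree at most one leaves the cell graph $G_\cM-q$ and preserves the hypotheses. It therefore suffices to find such a vertex for which Lemma~\ref{lem:delete} applies, with $Q$ the set of points in~$q$.

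An isolated vertex is alone in both its row and its column, and its entry has bounded grid-width, so part~(a) applies. If there is no isolated vertex, take the path between two leaves of one component. It is not bumper-ended, so for one of these leaves $q$, with neighbour $p$, the pair $(p,q)$ is not a bumper. By symmetry, suppose that $p$ and $q$ share a column. Then $\cM_q$ has bounded horizontal path-width, and the leaf $q$ is alone in its row. Hence part~(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the first case, apply Proposition~\ref{prop:general} and Corollary~\ref{cor:algo}. In the second case, Lemmas~\ref{lem:circuit} and~\ref{lem:track} give tracks of all lengths in $\Grid(\cM)$. They are computable in polynomial time, since $\cN$ is a fixed matrix. Lemma~\ref{lem:width} and Proposition~\ref{prop:hard} complete the proof.
\end{proof}

\section{Concluding remarks and open problems}

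Proposition~\ref{prop:hard} also reproves the NP-completeness of PPM for 321-avoiding patterns~\cite{JK}. Take the strips $L_{2j}=\{j<x<j+1\}$ and $L_{2j+1}=\{j<y<j+1\}$, with coordinates $x$ and $y$ respectively. A rising set on this track is a union of two increasing sequences, one in the odd boxes and one in the even boxes.

The earlier arguments give some information that is not part of the dichotomy and that ours do not recover. The texts constructed in~\cite{JK} avoid 4321. For monotone forests, the bound on path-width in~\cite{JOP} is linear in the dimensions of the matrix, whereas iterating Lemma~\ref{lem:delete} gives a bound exponential in the number of cells.

Our lower bounds use nothing about a class except its tracks. Jelínek, Opler and Pekárek~\cite{JOP} ask whether unbounded grid-width forces arbitrarily long paths of monotone cells in every permutation class, and whether it always makes \PPPM{$\cC$} NP-complete. The present proof does not settle either question.

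\end{document}
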